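\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CN{{\mathcal N}}
\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}
\def\Z{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\bP{\mathbb{P}}
\def\op{^{op}}
\def\dual{^{\natural}}
\def\bs{\setminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

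\begin{document}

\title[The structure of the algebra of relations]
{The structure of the algebra of relations on a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite set and $k$ a commutative ring. Bouc and Th\'evenaz described the algebra of essential relations on~$X$ modulo a nilpotent ideal, and later found the simple modules for the algebra of all relations on~$X$. We describe both algebras without passing to a quotient. Each is an algebra of matrices indexed by posets, with an explicit basis, and each splits over~$k$ as the sum of a nilpotent ideal and a product of matrix algebras over group algebras. Over any field, we deduce the indecomposable projective modules, the Cartan matrix and the blocks. In characteristic zero, we also compute all the Ext groups between simple correspondence functors.
\end{abstract}

\maketitle

\section{Introduction}

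\noindent
Let $X$ be a finite set of cardinality~$n$ and let $k$ be a commutative ring. The relations on~$X$, that is, the Boolean matrices of size~$n$, form a monoid under composition, and we write $\CR_X$ for its $k$-algebra. A relation is \emph{essential} if it does not factor through a smaller set. The other relations span an ideal, and the quotient is the \emph{essential algebra}~$\CE_X$. Bouc and Th\'evenaz \cite[Theorems 5.3 and 7.5]{BT1} constructed a nilpotent ideal $N$ of $\CE_X$ such that
$$\CE_X/N\cong\prod_P M_{n!/|\Aut P|}(k\Aut P)\,,$$
where $P$ runs over the posets of cardinality~$n$, up to isomorphism. Using their theory of correspondence functors \cite{BT2,BT3}, they later computed the dimension of every simple $\CR_X$-module \cite{BT4} and decided which simple functors are projective~\cite{BT5}. Our aim is to describe the algebras $\CR_X$ and $\CE_X$ themselves, nilpotent part included, and the way in which their simple modules are tied together.

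We shall attach to every finite poset $P$ an idempotent $e_P$, which is an integral combination of relations on~$P$. For any~$k$, we obtain an isomorphism
$$\CR_X\cong\bigoplus_{|P|,|Q|\leq n}M_{d_P\times d_Q}(\CB_{P,Q})\,,$$
where the integers $d_P$ are explicit and $\CB_{P,Q}$ has a basis $e_PWe_Q$ indexed by certain Boolean matrices~$W$, called reduced. The non-invertible ones give a nilpotent ideal, which has a complement isomorphic to $\prod_P M_{d_P}(k\Aut P)$ (Theorem~\ref{structure}). The same holds for~$\CE_X$ (Theorem~\ref{essential}). Over a field, this yields the projective modules and the Cartan matrix (Corollary~\ref{cartan}). We then find all the blocks of both algebras (Theorem~\ref{blocks}). Their number grows only exponentially with~$n$.

Our main tool is a finite resolution attached to each finite lattice (Theorem~\ref{resolution}). It also gives a closed formula for the Ext groups, in all degrees, between simple correspondence functors in characteristic zero (Theorem~\ref{ext}), hence between two given simple $\CR_X$-modules when $X$ is large enough. We do not determine these groups for every fixed~$X$, nor the nilpotency index of~$N$.

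Several ideas come from earlier work. The combinatorics of Section~2 is that of Bouc's germs~\cite{Bo}. That paper announces a filtration of the functor associated to a lattice, whose multiplicities correspond to our Proposition~\ref{idempotent}(a). Counting monoid elements by their left and right stabilizers is the method of Denton, Hivert, Schilling and Thi\'ery \cite{DHST} for the Cartan matrix of a $\mathcal J$-trivial monoid. The homological arguments of Section~7 follow Cline, Parshall and Scott \cite{CPS1,CPS2}. The case $n=3$ was studied by computer by Bremner~\cite{Br}. Our proofs do not use \cite{BT4}, so they also give another proof of its dimension formula.

\section{Threads in a lattice}

\noindent
All posets and lattices are finite, and subsets carry the induced order. An \emph{embedding} is a map $\varphi$ such that $x\leq y\Leftrightarrow\varphi(x)\leq\varphi(y)$. For a lattice~$T$, let $J(T)$ be the set of elements with exactly one lower cover. These are the elements which are not the join of the strictly smaller ones. Put $M(T)=J(T\op)$.

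Link $x$ and $y$ whenever $y$ covers $x$, $x\in M(T)$ and $y\in J(T)$. A \emph{thread} of~$T$ is a connected component for these links, possibly a single element. A thread $\theta$ is a chain, and an element outside $\theta$ compares in the same way with all the elements of~$\theta$. We say that $\theta$ is
\begin{itemize}
\item \emph{loose} if $\min\theta\notin J(T)$ and $\max\theta\notin M(T)$,
\item \emph{rising} if $\min\theta\notin J(T)$ and $\max\theta\in M(T)$.
\end{itemize}
We write $T^\flat$ for the poset obtained from $T$ by deleting the minimum of each loose thread. Thus $T^\flat$ is the union of $J(T)$ and the rising threads.

If a thread is replaced by another nonempty chain, the result is again a lattice, because the join of two incomparable elements is the minimum of a thread and their meet is the maximum of a thread. The Hasse diagram changes only in the length of one path, so threads and loose threads are preserved. We call this operation \emph{resizing}.

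Every poset $P$ lies in a lattice $L(P)$ such that $J(L(P))\cup M(L(P))\subseteq P$, and $L(P)$ is unique up to a unique isomorphism fixing~$P$. This is the Dedekind--MacNeille completion \cite[Chapter~7]{DP}. Each element of $L(P)\bs P$ is by itself a loose thread. Let $C(P)\subseteq P$ be the union of the threads of $L(P)$ which are not loose, and let $D(P)=P\bs C(P)$. Both sets are the same for $P$ and for~$P\op$.

The three lemmas of this section are in substance due to Bouc~\cite{Bo}, who calls $G(P)$ the germ closure of~$P$. We prove them in the form that we need.

\begin{lemma}\label{closure}
Let $P$ and $S$ be posets.
\begin{itemize}
\item[(a)] There is a lattice $G(P)$ with $G(P)^\flat=P$, unique up to a unique isomorphism fixing~$P$. Moreover $\Aut G(P)=\Aut P$ and $G(P\op)\cong G(P)\op$.
\item[(b)] If $P\subseteq S\subseteq G(P)$, then $C(S)=C(P)$.
\item[(c)] If $U$ is obtained from $S$ by deleting some minima of loose threads of $L(S)$, then $U\subseteq S\subseteq G(U)$.
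\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a lattice and suppose that $T^\flat\subseteq S\subseteq T$. Delete from $T$ the minimum of each loose thread which has at least two elements and is not contained in~$S$. This is a resizing, and every remaining element outside $S$ is by itself a loose thread. So the result is $L(S)$, and $C(S)$ is the union of the threads of $T$ which are not loose. This gives~(b).

Taking $S=T^\flat$, we see that $T$ is recovered from $S$ by adding a new minimum to each loose thread of $L(S)$ contained in~$S$. Conversely, this recipe applied to any poset $P$ produces a lattice $G(P)$ with $G(P)^\flat=P$. Since $L(P\op)=L(P)\op$, part (a) follows.

For (c), add a new minimum to each loose thread of $L(S)$ contained in~$U$. The resulting lattice $T$ contains $S$ and satisfies $T^\flat=U$.
\end{proof}

\begin{lemma}\label{detect}
Let $\varphi:S\to T$ be an order-preserving map of posets whose restriction to $C(S)$ is an embedding. If $\varphi(x)\leq\varphi(y)$, then either $x\leq y$, or $x$ and $y$ lie in the same loose thread of~$L(S)$.
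\end{lemma}

\begin{proof}
Shrink each loose thread of $L(S)$ to a point, and let $\bar x,\bar y$ be the images of $x,y$. In the new lattice, every element is a join, and also a meet, of elements of~$C(S)$. If $c,d\in C(S)$ satisfy $c\leq\bar x$ and $\bar y\leq d$, then $\varphi(c)\leq\varphi(d)$, hence $c\leq d$. Therefore $\bar x\leq\bar y$.
\end{proof}

A map $\varphi$ from a poset $P$ to a lattice $T$ is called \emph{reduced} if it is an embedding and
$$\varphi(x)\neq\bigvee_{y<x}\varphi(y)\qquad\text{for all }x\in D(P)\,.\eqno(*)$$
By Lemma~\ref{detect}, an order-preserving map is reduced as soon as it satisfies $(*)$ and is an embedding on~$C(P)$. Any order-preserving map $\varphi:P\to T$ extends to
$$\widehat\varphi:G(P)\longrightarrow T\,,\qquad\widehat\varphi(t)=\bigvee_{p\in P,\;p\leq t}\varphi(p)\,.$$

We fix a set $\Pi$ of representatives of the isomorphism classes of posets, including the empty one. The group $\Aut P$ acts freely on the set of maps $X\to G(P)$ whose image contains~$P$. Let $\CA_P(X)$ be a set of representatives of the orbits. If $|X|=n$, its cardinality is
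$$d_P=\frac1{|\Aut P|}\sum_{i=0}^{|P|}(-1)^i\binom{|P|}{i}\big(|G(P)|-i\big)^n\,,$$
which is nonzero exactly when $|P|\leq n$.

\begin{lemma}\label{bijection}
Let $T$ be a lattice.
\begin{itemize}
\item[(a)] If $\varphi:P\to T$ is reduced, then $\widehat\varphi$ is an embedding, so $|T|\geq|G(P)|$. If $|T|=|G(P)|$, the reduced maps are the restrictions to $P$ of the isomorphisms $G(P)\to T$, and their images contain~$J(T)$.
\item[(b)] Every map $X\to T$ can be written uniquely as $\widehat\varphi\circ\alpha$, where $P\in\Pi$, $\alpha\in\CA_P(X)$, and $\varphi:P\to T$ is reduced.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x$ covers $x'$ in a loose thread of $G(P)$, then $x\in D(P)$ and $\widehat\varphi(x')<\widehat\varphi(x)$ by~$(*)$. So $\widehat\varphi$ is an embedding, by Lemma~\ref{detect} applied to $S=G(P)$. The rest follows from the inclusions $D(P)\subseteq J(G(P))\subseteq P$.

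(b) Let $S$ be the image of the given map. We must show that there is a unique subset $U$ of $S$ whose inclusion $\iota:U\to T$ is reduced and satisfies $S\subseteq\widehat\iota\,(G(U))$. Let $S_0$ be the set of those $x\in D(S)$ which are the join in $T$ of the smaller elements of~$S$. If $U$ exists, then $D(S)=D(U)\sqcup(S\bs U)$ by Lemma~\ref{closure}(b). Each element of $S\bs U$ is a join of elements of~$U$, so $(*)$ forces $U=S\bs S_0$.

Conversely, put $U=S\bs S_0$. Each element of $S_0$ is the minimum of its thread in $L(S)$, so $U\subseteq S\subseteq G(U)$ and $D(U)=D(S)\bs S_0$ by Lemma~\ref{closure}. By induction, each element of $S_0$ is the join in $T$ of the smaller elements of~$U$, so $\widehat\iota$ restricts to the inclusion of~$S$. Finally, $\iota$ satisfies $(*)$ by the definition of~$S_0$.
\end{proof}

\section{The idempotent of a poset}

\noindent
Let $\CC(Y,X)$ be the set of \emph{correspondences} $W\subseteq Y\times X$, composed as Boolean matrices. We use the matrix terminology, which is the transpose of that of~\cite{BT1}: the \emph{rows} of $W$ are the sets ${}_yW=\{x\mid(y,x)\in W\}$ and its \emph{columns} are the sets $W_x=\{y\mid(y,x)\in W\}$. The transpose of $W$ is~$W\op$. We write $\Delta_Y=\{(y,y)\mid y\in Y\}$, and $\Delta_\sigma=\{(\sigma(x),x)\mid x\in X\}$ for a permutation $\sigma$ of~$X$. Let $\Row(W)$ be the lattice of all unions of rows, and $\Col(W)$ the lattice of all unions of columns. The map $r\mapsto\{y\mid{}_yW\not\subseteq r\}$ is an isomorphism $\Row(W)\op\to\Col(W)$, see \cite[Chapter~1]{Ki}.

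A \emph{correspondence functor} is a $k$-linear functor from the linearized category $k\CC$ to $k$-modules. As in~\cite{BT3}, a lattice $T$ defines a functor $F_T$, where $F_T(X)$ has the set of maps $\varphi:X\to T$ as a basis and
$$(W\varphi)(y)=\bigvee_{(y,x)\in W}\varphi(x)\,.$$
For the lattice $2^Y$ of subsets of~$Y$, we get the representable functor $k\CC(-,Y)$. A map $\varphi$ is \emph{generating} if its image contains~$J(T)$. The other maps span a subfunctor, and we let $\nabla_T$ be the quotient of $F_T$ by this subfunctor.

An endomorphism $f$ of a free module with a finite, partially ordered basis is \emph{triangular} if each $f(b)$ is the sum of a multiple $f_b\,b$ and a combination of strictly larger basis elements. We shall use the following observation.

\begin{lemma}\label{triangular}
If $f$ is a triangular idempotent with all $f_b\in\{0,1\}$, then the elements $f(b)$ with $f_b=1$ form a basis of the image of~$f$.
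\end{lemma}

\begin{proof}
Together with the elements $b-f(b)\in\Ker f$, for $f_b=0$, they are obtained from the given basis by a unitriangular matrix.
\end{proof}

Fix a poset $P$ and put $C=C(P)$ and $R=R_P=\{(x,y)\mid x\geq y\}$. Then $RF_T(P)$ has a basis consisting of the order-preserving maps $P\to T$. We order this basis by
$$\varphi\prec\psi\quad\Longleftrightarrow\quad\varphi|_C<\psi|_C\,,\;\text{ or }\;\big(\varphi|_C=\psi|_C\text{ and }\psi<\varphi\big)\,,$$
where $<$ is the pointwise order. The \emph{elementary relations} of $P$ are the following elements of $R\,\CC(P,P)R$:
$$R\bs\Delta_Y\quad\big(Y\subseteq D(P)\big)\,,\qquad\quad R(\Delta_P\cup Z)R\quad\big(Z\subseteq(C\times C)\bs R\big)\,.$$
Let $\varphi$ be order-preserving. The first relation replaces $\varphi(x)$ by $\bigvee_{y<x}\varphi(y)$ for each $x\in Y$, and changes nothing else. The second fixes $\varphi$ if $\varphi(a)\leq\varphi(b)$ for all $(b,a)\in Z$. Otherwise it increases $\varphi$, strictly at some point of~$C$. Hence, for every elementary relation~$A$, either $A\varphi=\varphi$ or $\varphi\prec A\varphi$. Now define
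$$u_P=\sum_Y(-1)^{|Y|}(R\bs\Delta_Y)\,,\qquad v_P=\sum_Z(-1)^{|Z|}R(\Delta_P\cup Z)R\,,\qquad z_P=u_Pv_Pu_P\,.$$
These act triangularly on $RF_T(P)$. The diagonal entry of $u_P$ at $\varphi$ is $1$ if $(*)$ holds and $0$ otherwise. That of $v_P$ is $1$ if $\varphi|_C$ is an embedding and $0$ otherwise. So the diagonal entry of $z_P$ is $1$ at the reduced maps and $0$ elsewhere.

Take $k=\Z$ and $T=2^P$, so that $RF_T(P)=R\,\Z\CC(P,P)$. Applying $z_P$ to the element~$R$, we see that $(z_P^2-z_P)^m=0$ for some $m\geq1$, which we choose minimal. The polynomial $p(t)=1-(1-t^m)^m$ is congruent to $0$ modulo $t^m$ and to $1$ modulo $(1-t)^m$. Therefore
$$e_P=p(z_P)\in R\,\Z\CC(P,P)R$$
is an idempotent. It is triangular, with the same diagonal entries as~$z_P$. By construction, $e_P$ commutes with $\Delta_\sigma$ for all $\sigma\in\Aut P$, and $e_P\op=e_{P\op}$. For any functor~$F$, we abbreviate $e_PF(P)$ to~$e_PF$.

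Let $P$ and $Q$ be posets. We call $W\in\CC(P,Q)$ \emph{reduced} if both maps
$$P\to2^Q,\;\;p\mapsto{}_pW\qquad\text{and}\qquad Q\op\to2^P,\;\;q\mapsto W_q$$
are reduced. In other words, the rows are ordered by inclusion as in~$P$, the columns are ordered by reverse inclusion as in~$Q$, no row indexed by $D(P)$ is a union of smaller rows, and no column indexed by $D(Q)$ is a union of smaller columns. The set $\Red(P,Q)$ of reduced correspondences is an $(\Aut P,\Aut Q)$-biset. It is free on each side, because rows and columns are distinct.

\begin{proposition}\label{idempotent}
Let $P$ and $Q$ be posets and let $T$ be a lattice.
\begin{itemize}
\item[(a)] The elements $e_P\varphi$, where $\varphi:P\to T$ is reduced, form a basis of~$e_PF_T$. Those for which $\varphi$ is also generating form a basis of~$e_P\nabla_T$.
\item[(b)] The elements $e_PWe_Q$, where $W\in\Red(P,Q)$, form a basis of
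$$\CB_{P,Q}=e_P\,k\CC(P,Q)\,e_Q\,.$$
\end{itemize}
\end{proposition}

\begin{proof}
(a) This follows from Lemma~\ref{triangular}.

(b) For an order-preserving map $\varphi$ from $P$ to a lattice, put
$$h(\varphi)=\Big(\sum_{x\in C(P)}\big|[\hat0,\varphi(x)]\big|\,,\;-\sum_{x\in D(P)}\big|[\hat0,\varphi(x)]\big|\Big)\,.$$
In the lexicographic order, $\varphi\prec\psi$ implies $h(\varphi)<h(\psi)$. For $W\in R_P\,\CC(P,Q)R_Q$, let $h_r(W)$ and $h_c(W)$ be the values of $h$ on the maps $P\to\Row(W)$ and $Q\op\to\Col(W)$. Order these correspondences lexicographically by the weight
$$\big(-|\Row(W)|,\;h_r(W),\;h_c(W)\big)\,.$$
Let $A$ be an elementary relation of $P$ with $AW\neq W$. Either $\Row(AW)$ is strictly contained in $\Row(W)$, or they are equal and $h_r$ increases. Now let $A$ be an elementary relation of $Q$ with $WA\neq W$. Either $\Col(WA)$ is strictly contained in $\Col(W)$, or they are equal and $h_c$ increases. In the latter case, the surjection $\Row(W)\to\Row(WA)$, $r\mapsto rA$, is an isomorphism of lattices, so $h_r$ is unchanged.

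Thus the weight increases in all cases. Consequently $W\mapsto e_PWe_Q$ is a triangular idempotent, with diagonal entry $1$ if $W$ is reduced and $0$ otherwise. Lemma~\ref{triangular} applies.
\end{proof}

For $\alpha\in\CA_P(X)$, put $\Gamma_\alpha=\{(x,p)\mid p\leq\alpha(x)\}\in\CC(X,P)$.

\begin{proposition}\label{decomposition}
For every correspondence functor $F$, the correspondences $\Gamma_\alpha$ induce an isomorphism
$$\bigoplus_{P\in\Pi}\;\bigoplus_{\alpha\in\CA_P(X)}e_PF\;\longrightarrow\;F(X)\,.$$
\end{proposition}

\begin{proof}
Both sides are exact in $F$ and commute with direct sums. So it suffices to treat the representable functors, hence the case $F=F_T$.

A map $\psi:X\to T$ induces a preorder on~$X$, and an embedding of the associated poset in~$T$. We order the maps $\psi$ first by inclusion of their preorders and, when the preorders are equal, by the order $\prec$ on these embeddings.

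Let $\varphi:P\to T$ be reduced. Then $e_P\varphi$ is the sum of $\varphi$ and a combination of order-preserving maps $\varphi'\succ\varphi$. Moreover $\Gamma_\alpha\varphi=\widehat\varphi\circ\alpha$, and similarly for~$\varphi'$. Since $\widehat\varphi$ is an embedding, the preorder of $\Gamma_\alpha\varphi$ is that of~$\alpha$, and it is contained in the preorder of $\Gamma_\alpha\varphi'$. If they are equal, the associated poset is $S=\alpha(X)$. We have $C(S)=C(P)$ by Lemma~\ref{closure}(b), so $\varphi\prec\varphi'$ implies $\widehat\varphi|_S\prec\widehat{\varphi'}|_S$. Hence $\Gamma_\alpha e_P\varphi$ is the sum of $\widehat\varphi\circ\alpha$ and a combination of larger maps. By Proposition~\ref{idempotent}(a) and Lemma~\ref{bijection}(b), our map has a unitriangular matrix.
\end{proof}

By Yoneda's lemma, this says that the object $X$ of $k\CC$ is the direct sum of $d_P$ copies of the image of~$e_P$, for $P\in\Pi$, once direct sums and images of idempotents are adjoined to~$k\CC$. In particular, $F\mapsto(e_PF)_{P\in\Pi}$ is an equivalence from correspondence functors to representations of the $k$-linear category whose modules of morphisms are the~$\CB_{P,Q}$.

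\section{A resolution}

\noindent
Let $T$ be a lattice. A \emph{trimming} of $T$ is a set $Y$ obtained by choosing an initial segment of each rising thread and taking the union. A segment may be empty, or it may be the whole thread.

\begin{lemma}\label{trim}
Let $Y$ be a trimming of~$T$. Then $T\bs Y$ is a lattice. For each rising thread $\theta$ of $T$ not contained in~$Y$, the set $\theta\bs Y$ is a rising thread of $T\bs Y$. An element outside the rising threads of $T$ lies in $J(T\bs Y)$ if and only if it lies in~$J(T)$.
\end{lemma}

\begin{proof}
By induction, we can assume that $Y=\{t\}$, where $t$ is the minimum of a rising thread. Let $t^+$ be its unique upper cover. The set $T'=T\bs\{t\}$ is closed under meets, so it is a lattice, and $M(T)\bs\{t\}\subseteq M(T')$. The lower covers of an element other than $t^+$ are unchanged. Since $t$ is a join of smaller elements, $t^+$ is the join in $T'$ of smaller elements. Therefore $J(T')=J(T)\bs\{t^+\}$. The element $t^+$ either lies in the thread of $t$ or does not lie in~$J(T)$.

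Finally, the upper cover in $T$ of the maximum of a rising thread is not in~$J(T)$. Its upper cover in $T'$ is either the same element or~$t^+$, so it is not in~$J(T')$. All the assertions follow.
\end{proof}

Let $Y$ be a trimming and let $\theta$ be a rising thread of $T$ not contained in~$Y$. Write $T'=T\bs Y$ and $\theta\bs Y=\{t_0<\dots<t_m\}$, and let $t_{m+1}$ be the upper cover of $t_m$ in~$T'$. For $0\leq i\leq m$, define
$$\delta_i:T'\longrightarrow T'\bs\{t_0\}\,,\qquad\delta_i(t_j)=t_{j+1}\;\text{ for }j\leq i\,,\qquad\delta_i(x)=x\;\text{ otherwise}\,.$$
This is the composite of the closure map $T'\to T'\bs\{t_i\}$, which sends $t_i$ to $t_{i+1}$, and an isomorphism $T'\bs\{t_i\}\to T'\bs\{t_0\}$. So $\delta_i$ preserves joins, and we obtain a morphism of functors
$$\partial_\theta=\sum_{i=0}^m(-1)^i\delta_i\;:\;F_{T'}\longrightarrow F_{T'\bs\{t_0\}}\,.$$

\begin{lemma}\label{differential}
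The morphism $\partial_\theta$ induces a morphism $\nabla_{T'}\to\nabla_{T'\bs\{t_0\}}$. Moreover, $\partial_\theta\partial_\theta=0$ and $\partial_\theta\partial_{\theta'}=\partial_{\theta'}\partial_\theta$ for $\theta\neq\theta'$, whenever these composites are defined.
\end{lemma}

\begin{proof}
Recall that $J(T'\bs\{t_0\})=J(T')\bs\{t_1\}$ and that $t_0,t_{m+1}\notin J(T')$. Let $\varphi$ be a map to $T'$ which is not generating. If $\varphi$ misses an element of $J(T')$ outside~$\theta$, so does every $\delta_i\varphi$. Otherwise $\varphi$ misses some $t_j$ with $1\leq j\leq m$. Then the terms $\delta_{j-1}\varphi=\delta_j\varphi$ cancel. For $i>j$ the map $\delta_i\varphi$ misses $t_{j+1}$, and for $i<j-1$ it misses~$t_j$. In both cases the missing element is one of $t_2,\dots,t_m$, so $\delta_i\varphi$ is not generating.

On the chain $t_0<\dots<t_{m+1}$, the map $\delta_i$ is the order-preserving surjection which identifies $t_i$ and~$t_{i+1}$. The usual simplicial identities give $\partial_\theta\partial_\theta=0$.

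Let $\delta'_j$ be one of the maps attached to~$\theta'$, and let $t'_0=\min(\theta'\bs Y)$. Both $\delta_i\delta'_j$ and $\delta'_j\delta_i$ fix the elements outside $\theta\cup\theta'$. They clearly agree at $t_a\in\theta$ unless $a=i=m$. In that case, note that $t_{m+1}$ can lie in $\theta'$ only if $t_{m+1}=t'_0$. So both composites send $t_m$ to the least element of $T'\bs\{t_0,t'_0\}$ strictly above~$t_m$. The same argument applies on~$\theta'$.
\end{proof}

Let $\det Y$ be the top exterior power of the free $k$-module with basis~$Y$. By Lemma~\ref{differential}, we obtain a complex of functors
$$K_T^j=\bigoplus_{|Y|=j}\nabla_{T\bs Y}\otimes\det Y\,,\qquad\partial(\varphi\otimes\omega)=\sum_{\theta\not\subseteq Y}\partial_\theta\varphi\otimes\big(\min(\theta\bs Y)\wedge\omega\big)\,,$$
where $Y$ runs over the trimmings of $T$ and $\theta$ over its rising threads. The group $\Aut T$ acts on this complex. We define $\bS_T=H^0(K_T)\subseteq\nabla_T$. These functors play the role of the fundamental functors of~\cite{BT3,BT4}.

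\begin{theorem}\label{resolution}
Let $k$ be a commutative ring, let $T$ be a lattice, and let $P=T^\flat$.
\begin{itemize}
\item[(a)] The sequence $0\to\bS_T\to K_T^0\to K_T^1\to K_T^2\to\cdots$ is exact.
\item[(b)] The $k$-module $\bS_T(X)$ is free of rank $d_P\,|\Aut P|$.
\item[(c)] $e_P\bS_T$ is the regular $k\Aut P$-bimodule, and $e_U\bS_T=0$ for every poset $U\not\cong P$.
\end{itemize}
\end{theorem}

\begin{proof}
The complex $K_T(X)$ has a basis indexed by the pairs $(Y,\varphi)$, where $\varphi:X\to T\bs Y$ is generating. Shrink each rising thread of $T$ to a point, to get a lattice $\overline T$ and a map $\overline\varphi:X\to\overline T$. For $i<m$, the map $\delta_i$ does not change~$\overline\varphi$. The map $\delta_m$ strictly increases~$\overline\varphi$, unless $\varphi$ misses~$t_m$. So we can filter $K_T(X)$ according to~$\overline\varphi$.

Fix $\overline\varphi$ and use Lemma~\ref{trim}. The corresponding graded piece is zero if $\overline\varphi$ misses an element of $J(T)$ outside the rising threads. Otherwise it is the tensor product, over the rising threads~$\theta$, of the following complexes $K_\theta$. Put $Z=\overline\varphi^{\,-1}(\theta)$. A basis of $K_\theta$ consists of the sequences $(Z_0,\dots,Z_m)$ of disjoint sets with union~$Z$, where $-1\leq m<|\theta|$ and $Z_1,\dots,Z_m$ are nonempty. Here $Z_j=\varphi^{-1}(t_j)$, and the degree is $|\theta|-1-m$. The differential is
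$$(Z_0,\dots,Z_m)\longmapsto\sum_{i=0}^{m-1}(-1)^i(Z_0,\dots,Z_i\cup Z_{i+1},\dots,Z_m)\,,$$
except that the sequence $(\emptyset)$, which occurs only if $Z=\emptyset$, is sent to the empty sequence.

Call a sequence special if $m\geq0$ and $Z_0=\emptyset$. Deleting $Z_0$ is a bijection from the special sequences to the non-special sequences of positive degree. The differential of a special sequence is its image under this bijection, plus a combination of special sequences. Hence the special sequences and their differentials span a contractible direct summand of~$K_\theta$. The quotient is concentrated in degree~$0$, with a basis consisting of the non-special sequences of that degree, that is, of the surjections $Z\to\theta$.

It follows that $K_T(X)$ has cohomology in degree~$0$ only, and that $\bS_T(X)$ is free. Its rank is the number of maps $X\to T$ whose image contains $J(T)$ and all the rising threads, that is, contains~$P$. This proves (a) and~(b).

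By Proposition~\ref{idempotent}(a) and Lemma~\ref{bijection}(a), we have $e_PK_T^1=0$, so $e_P\bS_T=e_P\nabla_T$. For the same reasons, this module has a basis $e_P\varphi$, where $\varphi$ runs over the restrictions to $P$ of the automorphisms of~$T$. So it is the regular bimodule. In the decomposition of $\bS_T(X)$ given by Proposition~\ref{decomposition}, the terms indexed by $P$ already have the full rank. The other terms are therefore zero, and we obtain (c) by taking $X=U$.
\end{proof}

\section{The algebra of relations and the essential algebra}

\noindent
Let $W$ be a unit of the monoid $R_P\,\CC(P,P)R_P$. Then $\Row(W)=\Row(R_P)$, so the rows of $W$ are the principal lower sets of~$P$. It follows that the units are the relations $\Delta_\sigma R_P$ with $\sigma\in\Aut P$. They are reduced, and the corresponding basis elements $\Delta_\sigma e_P$ span a subalgebra of $\CB_{P,P}$, which we identify with $k\Aut P$. For $P,Q\in\Pi$, let $\CN_{P,Q}$ be the span of all the other basis elements $e_PWe_Q$. Thus
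$$\CB_{P,P}=k\Aut P\oplus\CN_{P,P}\,,\qquad\CB_{P,Q}=\CN_{P,Q}\quad\text{if }P\neq Q\,.$$

\begin{theorem}\label{structure}
Let $k$ be a commutative ring and let $|X|=n$. Let $P$ and $Q$ run over the posets in $\Pi$ of cardinality at most~$n$.
\begin{itemize}
\item[(a)] There is an isomorphism of $k$-algebras
$$\CR_X\cong\bigoplus_{P,Q}M_{d_P\times d_Q}(\CB_{P,Q})\,,$$
the product on the right being that of matrices. As a $(k\Aut P,k\Aut Q)$-bimodule, $\CB_{P,Q}$ is the permutation bimodule $k\Red(P,Q)$.
\item[(b)] The matrices with entries in the modules $\CN_{P,Q}$ form a nilpotent two-sided ideal~$\CN$ of~$\CR_X$.
\item[(c)] $\CR_X=\CS\oplus\CN$, where $\CS$ is a subalgebra isomorphic to $\prod_PM_{d_P}(k\Aut P)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows by taking endomorphism algebras in the decomposition of the object $X$ given by Proposition~\ref{decomposition}, and by using Proposition~\ref{idempotent}(b). Part (c) follows from (a) and the definition of $\CN_{P,Q}$. It suffices to prove (b) for $k=\Z$.

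Let $\CN'$ be the ideal of the elements of $\CR_X$ which annihilate $\bS_T(X)$ for every lattice~$T$. By Theorem~\ref{resolution}(a), the quotient $\nabla_T/\bS_T$ embeds in a direct sum of functors $\nabla_{T'}$ with $|T'|=|T|-1$. By induction, $(\CN')^{|T|}$ annihilates $\nabla_T(X)$. If we filter the left module $\CR_X$ by the size of $\Row(W)$, the quotients are direct sums of modules $\nabla_T(X)$, one for each possible row lattice~$T$. Hence $\CN'$ is nilpotent.

The action of $\CB_{P,P}$ on the regular bimodule $e_P\bS_{G(P)}$ commutes with the right action of $\Aut P$. So it is given by a ring homomorphism $\rho_P:\CB_{P,P}\to\Z\Aut P$ which is the identity on $\Z\Aut P$. By Theorem~\ref{resolution}(c), $\CN'$ consists of the matrices whose entries of type $(P,P)$ lie in $\Ker\rho_P$, for all~$P$. In particular $\Ker\rho_P$ is nilpotent. It remains to show that $\Ker\rho_P=\CN_{P,P}$.

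The non-units of a finite monoid form an ideal. Sending them to zero gives a ring homomorphism $\rho'_P:R_P\,\Z\CC(P,P)R_P\to\Z\Aut P$. An elementary relation other than $R_P$ is not a unit, because its cardinality differs from that of~$R_P$. So $\rho'_P(e_P)=1$. Hence the restriction of $\rho'_P$ to $\CB_{P,P}$ is the identity on $\Z\Aut P$ and has kernel $\CN_{P,P}$. Since $\Z\Aut P$ has no nonzero nilpotent ideal, $\rho'_P$ vanishes on $\Ker\rho_P$. Thus $\Ker\rho_P\subseteq\CN_{P,P}$, and equality holds because both are complements of $\Z\Aut P$.
\end{proof}

Suppose now that $|P|=|Q|=n$. Let $\Ess(P,Q)$ be the set of those $W\in\Red(P,Q)$ which are essential, that is, do not factor through a set of cardinality less than~$n$. By \cite[Lemma~2.1]{BT1}, this means that $W$ is not a union of fewer than $n$ rectangles $A\times B$. In an essential correspondence, no row is a union of other rows, and the same holds for columns. So $\Ess(P,Q)$ is simply the set of essential correspondences whose rows are ordered as in $P$ and whose columns are ordered as in~$Q$.

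\begin{theorem}\label{essential}
Let $k$ be a commutative ring and let $|X|=n$. Let $P$ and $Q$ run over the posets in $\Pi$ of cardinality~$n$, so that $d_P=n!/|\Aut P|$.
\begin{itemize}
\item[(a)] $\CE_X\cong\bigoplus_{P,Q}M_{d_P\times d_Q}(\overline\CB_{P,Q})$, where $\overline\CB_{P,Q}$ is a quotient of $\CB_{P,Q}$ with basis $\{e_PWe_Q\mid W\in\Ess(P,Q)\}$.
\item[(b)] The image of $\CN$ in $\CE_X$ is the ideal $N$ of~\cite{BT1}. It has a complement which is a subalgebra isomorphic to $\prod_PM_{d_P}(k\Aut P)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The correspondences which factor through a set of cardinality less than $n$ span an ideal of the category~$k\CC$. Take endomorphism algebras in the decomposition of~$X$, modulo this ideal. The summands with $|P|<n$ become zero. For the others, the triangular idempotent in the proof of Proposition~\ref{idempotent}(b) acts on the quotient, whose basis consists of essential correspondences. Lemma~\ref{triangular} applies again.

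(b) The units $\Delta_\sigma R_P$ are essential \cite[Proposition~2.5]{BT1}, so the image of $\CN$ has the stated complement. For $k=\Z$, both this image and $N$ are nilpotent ideals, and neither quotient has a nonzero nilpotent ideal (for~$N$, by the theorem quoted in the introduction). So they are equal. The general case follows by extension of scalars.
\end{proof}

\begin{corollary}\label{cartan}
Let $k$ be a field.
\begin{itemize}
\item[(a)] The simple $\CR_X$-modules $S_{P,V}$ are parametrized by a poset $P\in\Pi$ with $|P|\leq n$ and a simple $k\Aut P$-module~$V$, and $\dim S_{P,V}=d_P\dim V$.
\item[(b)] Let $\widetilde V'$ be the projective cover of a simple $k\Aut Q$-module~$V'$. The projective cover of $S_{Q,V'}$ is $k\CC(X,Q)e_Q\otimes_{k\Aut Q}\widetilde V'$.
\item[(c)] The multiplicity of $S_{P,V}$ as a composition factor of this projective cover is equal to that of $V$ in $k\Red(P,Q)\otimes_{k\Aut Q}\widetilde V'$.
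\item[(d)] The simple $\CE_X$-modules are those with $|P|=n$, and the Cartan matrix of $\CE_X$ is given by (c) with $\Ess(P,Q)$ instead of $\Red(P,Q)$.
\end{itemize}
\end{corollary}

\begin{proof}
The algebra $\CR_X$ is Morita equivalent to $\bigoplus_{P,Q}\CB_{P,Q}$, which is a split extension of $\prod_Pk\Aut P$ by a nilpotent ideal. This gives~(a). A primitive idempotent $\epsilon$ of $k\Aut Q$ remains primitive in this extension and generates the projective module $\bigoplus_P\CB_{P,Q}\,\epsilon$. This gives (b) and~(c). The proof of (d) is the same.
\end{proof}

Part (a) is the main result of~\cite{BT4}. For posets without nontrivial automorphisms, the Cartan number is just $|\Red(P,Q)|$, respectively $|\Ess(P,Q)|$.

\section{Blocks}

\noindent
The \emph{ordinal sum} $P'*P''$ is obtained by placing $P''$ above~$P'$. A nonempty poset is \emph{indecomposable} if it is not the ordinal sum of two nonempty posets. Every poset is uniquely an ordinal sum $P_1*\dots*P_r$ of indecomposable \emph{summands}, and $\Aut P=\prod_i\Aut P_i$. We write $A_m$ for the antichain with $m$ elements. For $m\geq3$, we write $L_m$ for the disjoint union of a point and a chain with $m-1$ elements. It has no nontrivial automorphism. The indecomposable posets with at most three elements are $A_1$, $A_2$, $A_3$ and~$L_3$.

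\begin{lemma}\label{ordinal}
Let $P_1,\dots,P_r$ be the summands of~$P$.
\begin{itemize}
\item[(a)] $D(P)$ is the union of the sets $D(P_i)$. In particular, a least or greatest element of $P$ lies in~$D(P)$.
\item[(b)] If $\Red(P,Q)\neq\emptyset$, then $Q$ has $r$ summands $Q_1,\dots,Q_r$. For any such~$Q$, there is an isomorphism of bisets $\Red(P,Q)\cong\prod_i\Red(P_i,Q_i)$.
\item[(c)] If $|P|=|Q|$ and $W$ corresponds to $(W_1,\dots,W_r)$, then $W$ is essential if and only if, for each~$i$, we have $|P_i|=|Q_i|$ and $W_i$ is essential.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|P_i|=1$, then $G(P_i)$ is a chain with two elements and $D(P_i)=P_i$. Otherwise $P_i$ has no least or greatest element, so $\{\hat0\}$ and $\{\hat1\}$ are loose threads of~$G(P_i)$. Form a lattice $T$ by identifying the top of each $G(P_i)$ with the bottom of $G(P_{i+1})$. The threads in the interior of each $G(P_i)$ are unchanged. The remaining elements form loose threads, whose non-minimal elements are the tops of the two-element chains. Hence $T^\flat=P$, and (a) follows.

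(b) By (a), a reduced correspondence has no empty row and no empty column. This settles the case of the empty poset. Suppose that $P=P'*P''$ and $Q=Q'*Q''$, with all four posets nonempty, and consider
$$W=W'\cup W''\cup(P''\times Q')\,,\qquad W'\subseteq P'\times Q'\,,\quad W''\subseteq P''\times Q''\,.$$
Assume that $W'$ has no empty column and $W''$ has no empty row. Then every row indexed by $P''$ strictly contains $Q'$, which is the union of the rows indexed by~$P'$. The dual statement holds for columns. By (a), it follows that $W$ is reduced if and only if $W'$ and $W''$ are reduced.

Conversely, let $W\in\Red(P'*P'',Q)$. Let $Q'\neq\emptyset$ be the union of the rows indexed by~$P'$, and put $Q''=Q\bs Q'$. Then $W$ has the form above and $W'$ has no empty column. An empty row of $W''$ would be indexed by a least element of~$P''$, which lies in~$D(P)$. The corresponding row of $W$ would be a union of smaller rows, which is impossible. In particular $Q''\neq\emptyset$. The columns indexed by $Q'$ strictly contain $P''$ and the others are contained in~$P''$, so $Q=Q'*Q''$. By transposition, a decomposition of $Q$ likewise gives one of~$P$. Now (b) follows by induction.

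(c) No rectangle contained in $W$ meets both $W'$ and~$W''$. On the other hand, rectangles covering $W'$ can be extended by $P''$ so as to cover $P''\times Q'$ as well. So the least number of rectangles with union $W$ is the sum of the corresponding numbers for the~$W_i$. Each of these is at most $\min(|P_i|,|Q_i|)$, and (c) follows.
\end{proof}

\begin{lemma}\label{small}
Let $P$ and $Q$ be indecomposable, with $\Red(P,Q)\neq\emptyset$. Suppose that $\min(|P|,|Q|)\leq2$ or that $|P|=|Q|=3$. Then $P\cong Q$, and $\Red(P,P)$ is a union of copies of the regular biset $\Aut P$.
\end{lemma}

\begin{proof}
Let $W\in\Red(P,Q)$. Its columns are distinct nonempty subsets of~$P$. If $|P|=1$, then $|Q|=1$. If $|P|=2$, then $|Q|\geq2$, so $Q$ has no least element and no column is equal to~$P$. Hence $W$ is a permutation matrix. The case $|Q|\leq2$ is symmetric.

Three pairwise incomparable subsets of a set with three elements all have the same size. So if $|P|=|Q|=3$ and one of them is~$A_3$, then $W$ is a permutation matrix or the complement of one, and both posets are~$A_3$. Otherwise both are $L_3$, whose automorphism group is trivial.
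\end{proof}

We write $P\to Q$ if $|P|=|Q|$ and $\Ess(Q,P)\neq\emptyset$. If $P$ is indecomposable, so is~$Q$, by Lemma~\ref{ordinal}. The next result is the reason why there are so few blocks.

\begin{proposition}\label{connected}
For every indecomposable poset $P$ with $m\geq4$ elements, there is a sequence $P\to\dots\to A_m$.
\end{proposition}

\begin{proof}
A reflexive and antisymmetric relation is essential, because no rectangle contained in it meets the diagonal twice. We use two constructions.

\smallskip
\emph{Moves.} Let $y$ be a minimal element of~$P$ and let $x<x'$ with $y\not\leq x'$. The relation $W=R_P\cup\{(x,y)\}$ is reflexive and antisymmetric, and its rows are lower sets. If $a\not\leq b$, some row contains $b$ but not~$a$: take the row of~$b$, unless $(b,a)=(x,y)$, in which case take the row of~$x'$. So the columns are ordered as in~$P$. Thus $P\to Q$, where $Q$ is the poset of rows. It is obtained from $P$ by adding the relation $y<x$ and deleting the relations $x<w$ for which $y\not\leq w$. We call this the move $(y,x,x')$.

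\smallskip
\emph{Lifts.} Let $x$ be maximal in $P$ and let $W'\in\Ess(Q',P\bs\{x\})$. Add to $W'$ a new row, equal to $\{p\in P\mid p\leq x\}$. The rows are lower sets of~$P$, and for $a\not\leq b$ some row contains $b$ but not~$a$. A rectangle through the unique entry of the column of $x$ does not meet~$W'$, so the new correspondence is essential. Thus $P\to Q$, where $Q$ is obtained from $Q'$ by adding a maximal element.

\smallskip
For $0\leq j\leq m-2$, let $U_j$ be the poset with $m$ elements whose only strict relations are $a_1<t,\;\dots,\;a_j<t$. So $U_0=A_m$. Consider the graph formed by a cycle of length $m-1$ and a pendant edge. Its incidence matrix, with edges as rows, has pairwise incomparable rows and a single inclusion between distinct columns. It becomes reflexive and antisymmetric when each vertex is matched with an incident edge. Hence $U_1\to A_m$. For $j\geq1$, let $y$ be an isolated point of~$U_j$. The moves $(y,a_i,t)$, for $i=1,\dots,j$, lead from $U_j$ to a copy of $U_j\op$, and the move $(t,y,a_1)$ then leads to~$U_1$. So the result holds for all $U_j$ and~$U_j\op$.

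For $m=4$ there are three other indecomposable posets. The first has the relations $a<c$, $a<d$, $b<d$, and the move $(b,a,c)$ takes it to the second, which is~$L_4$. If $y$ is the isolated point of $L_4$ and $c_1<c_2<c_3$ is its chain, the move $(y,c_1,c_2)$ leads to the third, the disjoint union of two chains $y<y'$ and $x<x'$. Finally the move $(y,x,x')$ leads to~$U_2\op$.

Now let $m\geq5$, and let $x$ and $y$ be distinct maximal elements of~$P$. We claim that $P\bs\{x\}$ or $P\bs\{y\}$ is indecomposable. Otherwise $P\bs\{x\}=A*B$ and $P\bs\{y\}=A'*B'$, with all four parts nonempty, $y\in B$ and $x\in B'$. Since $P$ is indecomposable, some $a\in A$ is not below~$x$, and so $a\in B'$. Similarly there is $a'\in A'\cap B$. Then $a<a'<a$, a contradiction.

So we can assume that $P\bs\{x\}$ is indecomposable. By induction, there is a sequence from $P\bs\{x\}$ to $A_{m-1}$. Lifting it, we get a sequence from $P$ to an indecomposable poset obtained from $A_{m-1}$ by adding a maximal element. This poset is one of the~$U_j$.
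\end{proof}

\begin{lemma}\label{grow}
Let $P$ be $A_3$ or $L_m$. There is an indecomposable poset $Q$ with $|Q|=|P|+1$ and $\Red(Q,P)\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose distinct minimal elements $a,b$ of~$P$. They have no common upper bound. Add the row $t=\{a,b\}$ to~$R_P$, and let $Q$ be the poset of rows. The columns are ordered as in~$P$. No column is a union of smaller columns, and no row except $t$ is a union of smaller rows. Since $t$ is maximal but not greatest in~$Q$, its only upper cover in $L(Q)$ is $\hat1\notin Q$. So $t$ is the maximum of a thread which is not loose, and $t\notin D(Q)$. Thus the correspondence is reduced, and $Q$ is indecomposable by Lemma~\ref{ordinal}.
\end{proof}

Let $P=P_1*\dots*P_r$ index a simple module for one of our two algebras. We define integers $\lambda_i$, and we declare some of the summands to be \emph{frozen}, as follows.
\begin{itemize}
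\item For $\CE_X$, put $\lambda_i=|P_i|$. The summand $P_i$ is frozen if $|P_i|\leq3$.
\item For $\CR_X$, put $\lambda_i=\min(|P_i|,3)$. The summand $P_i$ is frozen if $|P_i|\leq2$ or if $\lambda_1+\dots+\lambda_r=n$.
\end{itemize}
In both cases, a frozen summand has at most three elements. The \emph{type} of $P$ consists of the sequence $(\lambda_1,\dots,\lambda_r)$ and the isomorphism class of each frozen summand. Write $\Aut P=H\times H_P$, where $H$ comes from the frozen summands and $H_P$ from the others. The group $H$ depends only on the type, and it is a product of symmetric groups of degree 2 or~3. So, over any field, a simple $k\Aut P$-module has the form $V\otimes V_1$, with $V$ a simple $kH$-module and $V_1$ a simple $kH_P$-module.

\begin{theorem}\label{blocks}
Let $k$ be a field. Two simple modules $S_{P,V\otimes V_1}$ and $S_{Q,V'\otimes V_2}$ for $\CR_X$, respectively for $\CE_X$, lie in the same block if and only if $P$ and $Q$ have the same type and $V$ and $V'$ lie in the same block of~$kH$.
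\end{theorem}

\begin{proof}
The blocks are the classes of the equivalence relation generated by the nonzero Cartan numbers. Let $Z$ be $\Red(P,Q)$, respectively $\Ess(P,Q)$, and suppose that $Z\neq\emptyset$. By Lemmas \ref{ordinal} and~\ref{small}, the posets $P$ and $Q$ have the same type, and $kZ\cong kZ_0\otimes kZ_1$. Here $kZ_0$ is a nonzero sum of copies of the regular $kH$-bimodule, and $kZ_1$ is a nonzero $(kH_P,kH_Q)$-bimodule which is free on each side. By Corollary~\ref{cartan}, the Cartan number of our two modules is a positive multiple of the product
$$[\,\widetilde V':V\,]\cdot[\,kZ_1\otimes_{kH_Q}\widetilde V_2:V_1\,]\,.$$
This proves that the condition is necessary. Moreover, by freeness, for each $V_1$ the second factor is nonzero for some $V_2$, and for each $V_2$ it is nonzero for some~$V_1$.

Call $P$ and $Q$ neighbours if $Z\neq\emptyset$. Let $P^0$ be obtained from $P$ by replacing each summand $P_i$ which is not frozen by~$L_{\lambda_i}$. It depends only on the type, and $H_{P^0}$ is trivial. We claim that $P$ is joined to $P^0$ by a chain of neighbours, taken in either order, all of cardinality at most~$n$.

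By Lemma~\ref{ordinal}, we can change one summand at a time, using the correspondence $R_{P_j}$ in every other position. For $\CE_X$, the claim then follows from Proposition~\ref{connected}. For $\CR_X$, there is nothing to prove if $\sum\lambda_i=n$, so assume that $\sum\lambda_i<n$. By Proposition~\ref{connected} and Lemma~\ref{grow}, a summand with $m\geq4$ elements can be changed into $L_{m-1}$, and eventually into~$L_3$, without increasing the cardinality. After this, the cardinality is $\sum\lambda_i<n$. So there is room to change each summand $A_3$ in turn into a summand with four elements, and then into~$L_3$. This proves the claim.

Following the chain, we see that $S_{P,V\otimes V_1}$ lies in the same block as $S_{P^0,V}$. Taking $P=Q=P^0$ in the product above, we see that $S_{P^0,V}$ and $S_{P^0,V'}$ lie in the same block whenever $V$ and $V'$ do.
\end{proof}

\begin{corollary}
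Let $k$ be a field of characteristic different from $2$ and~$3$. The numbers of blocks of $\CR_X$ and of $\CE_X$ are the coefficients of $t^n$ in
$$\frac{t}{(1-t)(1-t-2t^2-t^3)}+\frac1{1-t-2t^2-4t^3}\qquad\text{and}\qquad\frac1{1-t-2t^2-4t^3-\frac{t^4}{1-t}}\,.$$
For $n=1,\dots,5$ these numbers are $2,5,14,30,73$ and $1,3,9,20,52$.
\end{corollary}

\begin{proof}
A frozen summand with 1, 2 or 3 elements contributes a factor 1, 2 or $3+1$, respectively. Any other summand contributes a factor~1. For $\CR_X$, the first fraction counts the blocks with $\sum\lambda_i<n$, and the second those with $\sum\lambda_i=n$.
\end{proof}

\begin{example}\label{three}
Let $n=3$ and let $\Sigma_m$ be the symmetric group of degree~$m$. One checks directly that $|\Red(A_3,A_3)|=12$ and $|\Red(L_3,L_3)|=2$. For any commutative ring~$k$, we obtain
$$\CR_X\cong k\times M_7(k)\times M_{12}(k)\times M_9(k\Sigma_2)\times M_6(k)\times M_3(k\Sigma_2)^2\times k[\varepsilon]\Sigma_3\times M_6(k[\varepsilon])\,,$$
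where $\varepsilon^2=0$. Indeed, in the last two factors, $\CN_{P,P}$ is free of rank one over $k\Aut P$ on a central nilpotent element~$\varepsilon$, and over $\Z$ this forces $\varepsilon^2=0$. For $k=\mathbb Q$, the radical has dimension $42$ and there are $14$ simple modules, with the dimensions found in~\cite{Br}.
\end{example}

\section{Extensions between simple functors}

\noindent
In this section $k$ is a field. We work with the functors $F$ such that $\bigoplus_{U\in\Pi}e_UF$ is finite-dimensional. They include the projective functors $\bP_P=k\CC(-,P)e_P$, because $\Red(U,P)$ is empty if $|U|>2^{|P|}$. So each of them has a resolution by finite direct sums of functors~$\bP_P$. The dual $F\dual$ is defined by $F\dual(X)=F(X)^*$, with $W$ acting as the transpose of~$W\op$. We have $e_UF\dual=(e_{U\op}F)^*$.

We say that $F$ has \emph{level} at most $m$ if $e_UF=0$ whenever $|G(U)|>m$. By Proposition~\ref{idempotent}(a) and Lemma~\ref{bijection}(a), both $\nabla_T$ and
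$$\Lambda_T=(\nabla_{T\op})\dual$$
have level at most~$|T|$. By Theorem~\ref{resolution}(c) and the proof of Theorem~\ref{structure}, the functor $\bS_T$ corresponds to the regular $k\Aut T$-bimodule placed at $P=T^\flat$, with $\CN_{P,P}$ acting by zero. The same description applies to $(\bS_{T\op})\dual$, since the regular bimodule is self-dual. Hence $(\bS_{T\op})\dual\cong\bS_T$, compatibly with the action of $\Aut T$, and $\End(\bS_T)\cong k\Aut T$.

The injectivity of projective functors, in part (a) below, is known from~\cite{BT2}.

\begin{lemma}\label{injective}
Let $P$ be a poset.
\begin{itemize}
\item[(a)] $\Hom(F,\bP_P)\cong(e_PF)^*$, naturally in~$F$. In particular $\bP_P$ is injective.
\item[(b)] There is an exact sequence $0\to\nabla_{G(P)}\to\bP_P\to M\to0$, where $M$ has a finite filtration by functors $\nabla_L$ with $|L|>|G(P)|$.
\end{itemize}
\end{lemma}

\begin{proof}
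(a) Define a linear form $\tau$ by $\tau(W)=1$ if the relation $W$ does not meet the diagonal, and $\tau(W)=0$ otherwise. For $A\in\CC(P,X)$ and $B\in\CC(X,P)$, the number $\tau(AB)=\tau(BA)$ is $1$ exactly when $A\op\cap B=\emptyset$. The matrix of this pairing is a tensor power of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so it is invertible. Therefore $\bP_P(X)\cong(e_P\,k\CC(P,X))^*$, naturally in~$X$, and (a) follows from Yoneda's lemma.

(b) Let $W\in\CC(X,P)R_P$ and $L=\Row(W)$. Under the isomorphism $L\op\cong\Col(W)$, the column $W_p$ corresponds to the largest member $\kappa_L(p)$ of $L$ not containing~$p$. The assignment $L\mapsto(L\op,\kappa_L)$ is a bijection from the possible row lattices to the isomorphism classes of pairs $(T,\kappa)$, where $T$ is a lattice and $\kappa:P\op\to T$ is order-preserving and generating. Its inverse sends $(T,\kappa)$ to the family of sets $\{p\mid\kappa(p)\not\leq t\}$, for $t\in T$.

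In particular, the weight $(-|L|,h_c(W))$ depends only on~$L$. The correspondences of weight at least a given value span a subfunctor of $k\CC(-,P)R_P$, and each successive quotient is the direct sum of the functors $\nabla_L$ of a given weight. As in the proof of Proposition~\ref{idempotent}(b), right multiplication by $e_P$ preserves this filtration. It acts on $\nabla_L$ as the identity if $\kappa_L$ is reduced, and as zero otherwise. So $\bP_P$ is filtered by the functors $\nabla_L$ for which $\kappa_L$ is reduced, with the smallest lattices at the bottom. By Lemma~\ref{bijection}(a), all these lattices satisfy $|L|\geq|G(P)|$. Equality holds for exactly one of them, and that one is isomorphic to $G(P\op)\op\cong G(P)$.
\end{proof}

\begin{lemma}\label{orthogonal}
For all lattices $T$ and $T'$, we have $\Ext^i(\Lambda_{T'},\nabla_T)=0$ for $i>0$. Moreover $\Hom(\Lambda_{T'},\nabla_T)\cong k\Iso(T',T)$, naturally with respect to isomorphisms of lattices.
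\end{lemma}

\begin{proof}
Put $P=T^\flat$. We first show, by induction on $i$ and for all $T$ at once, that $\Ext^i(F,\nabla_T)=0$ if $F$ has level less than~$|T|$. For $i=0$, this holds because $\nabla_T\subseteq\bP_P$ and $e_PF=0$. Since $\bP_P$ is injective, $\Ext^{i+1}(F,\nabla_T)$ is a quotient of $\Ext^i(F,M)$, which is zero by induction.

If now $F$ has level at most $|T|$, all the groups $\Ext^i(F,M)$ vanish, so that $\Ext^i(F,\nabla_T)\cong\Ext^i(F,\bP_P)$. This is zero for $i>0$ and is $(e_PF)^*$ for $i=0$.

Duality exchanges the pair $(T',T)$ with $(T\op,(T')\op)$, so we can assume that $|T'|\leq|T|$ and take $F=\Lambda_{T'}$. Then $(e_PF)^*=e_{P\op}\nabla_{(T')\op}$ has dimension $|\Iso(T',T)|$, by Proposition~\ref{idempotent}(a) and Lemma~\ref{bijection}(a). For $T'=T$, the surjection $\Lambda_T\to\bS_T$ and the injection $\bS_T\to\nabla_T$ embed $\End(\bS_T)\cong k\Aut T$ in $\Hom(\Lambda_T,\nabla_T)$. This is an isomorphism of bimodules, by dimension, and naturality follows.
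\end{proof}

\begin{theorem}\label{ext}
Let $k$ be a field and let $T$ and $T'$ be lattices. For every $i\geq0$, there is an isomorphism
$$\Ext^i(\bS_{T'},\bS_T)\cong\bigoplus_{|Y'|+|Y|=i}\det Y'\otimes\det Y\otimes k\Iso(T'\bs Y',\,T\bs Y)\,,$$
where $Y$ runs over the trimmings of $T$ and $Y'$ over the trimmings of~$(T')\op$. It is compatible with the actions of $\Aut T$ and $\Aut T'$.
\end{theorem}

\begin{proof}
By Theorem~\ref{resolution}, the complex $K_T$ is a finite right resolution of~$\bS_T$. The dual of $K_{(T')\op}$ is a finite left resolution of~$\bS_{T'}$, whose terms are direct sums of functors $\Lambda_{T'\bs Y'}\otimes\det Y'$. By Lemma~\ref{orthogonal}, the groups $\Ext^i(\bS_{T'},\bS_T)$ are the cohomology groups of the total complex of homomorphisms between these two resolutions. By the same lemma, its term of degree $i$ is the right hand side. A nonzero summand requires $|T'|-|Y'|=|T|-|Y|$, so that $i\equiv|T|+|T'|\pmod2$. Hence all the differentials of the total complex are zero.
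\end{proof}

The simple correspondence functors are the functors $\bS_T\otimes_{k\Aut T}V$, where $V$ is a simple $k\Aut T$-module. In characteristic zero they are the direct summands of~$\bS_T$, so Theorem~\ref{ext} gives all the Ext groups between simple functors, by taking isotypic components. We record some consequences.

\begin{corollary}\label{quiver}
Let $k$ be a field and let $T$ and $T'$ be lattices.
\begin{itemize}
\item[(a)] $\Ext^i(\bS_{T'},\bS_T)=0$ unless $i\equiv|T|+|T'|\pmod2$ and $i<|T|+|T'|$.
\item[(b)] $\Ext^1(\bS_{T'},\bS_T)\neq0$ if and only if either $T'$ is obtained from~$T$, or $T\op$ is obtained from~$(T')\op$, by deleting the minimum of a rising thread (up to isomorphism).
\item[(c)] For fixed $i$ and all large enough~$X$, the group $\Ext^i_{\CR_X}(\bS_{T'}(X),\bS_T(X))$ is given by the formula of Theorem~\ref{ext}.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) are read off from the formula. Part (c) is an instance of the stabilization studied in~\cite{BT2}. Resolve $\bS_{T'}$ by finite sums of functors~$\bP_U$, and take $|X|\geq|U|$ for all $U$ occurring in degrees at most $i+1$. By Proposition~\ref{decomposition}, for such $U$ the $\CR_X$-module $\bP_U(X)$ is projective, and $\Hom_{\CR_X}(\bP_U(X),F(X))\cong e_UF\cong\Hom(\bP_U,F)$ for every functor~$F$.
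\end{proof}

\begin{remark}
The hypothesis on $X$ in part (c) cannot be dropped. By Example~\ref{three}, the simple module indexed by $L_3$ has a self-extension when $|X|=3$, whereas the corresponding simple functor has none, by part~(a).

In characteristic zero, Theorem~\ref{resolution} and Lemma~\ref{injective} say that our functors form a highest weight category in the sense of~\cite{CPS1}. The weights are the pairs $(T,V)$, ordered by the cardinality of the lattice~$T$, and the costandard objects are the functors $\nabla_T\otimes_{k\Aut T}V$.
\end{remark}

\end{document}
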